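\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\newtheorem{ques}[teo]{Question}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Belt diameter of space-filling zonotopes]{Bounding the belt diameter of space-filling zonotopes independently of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two facets of a zonotope that tiles space by translations are joined by a chain of at most five belts. The best bound previously known, due to Garber, grows logarithmically with the dimension. We translate the problem into one about two spanning circuits of a regular matroid, and solve it using Seymour's decomposition theorem and a packing argument. We also construct examples where four belts are needed, so the bound is within one of the optimum. As a consequence, the cocircuit graph of every regular oriented matroid has diameter at most six.
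\end{abstract}

\maketitle

\section*{Introduction}

A parallelohedron is a convex polytope whose translates tile $\RR^d$. These polytopes are usually studied through their belts, the belt of a face of codimension two being the set of facets parallel to it. By the theorem of Minkowski, Venkov \cite{venkov} and McMullen \cite{mcm80}, a polytope is a parallelohedron exactly when it is centrally symmetric, has centrally symmetric facets, and has four or six facets in each belt. The belts are recorded by the Venkov graph, which has a vertex for each pair of opposite facets, two vertices being adjacent when they lie in a common belt. Its diameter is the \emph{belt diameter} of the polytope. The Venkov graph is a standard tool in work on Voronoi's conjecture that parallelohedra are affine images of Voronoi cells of lattices, since the weights that one seeks to assign to the facets are propagated along chains of belts (see \cite{ordine}, \cite{ggm}).

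For zonotopes, Voronoi's conjecture is a theorem of Erdahl \cite{erdahl}, but even in this case the order of growth of the belt diameter has not been determined. Garber \cite{garber1} proved that a space-filling zonotope of dimension $d\ge 3$ has belt diameter at most $\lceil\log_2(4d/5)\rceil$, and that this is sharp for $d\le 6$. In \cite{garber2} he obtained the sharp bound $3$ for $\Pi$-zonotopes, that is, those obtained from the permutahedron by deleting zones. This left open whether the belt diameter of arbitrary space-filling zonotopes is bounded. We show that it is. More precisely, we prove:

\begin{itemize}
\item Every space-filling zonotope has belt diameter at most $5$ (Theorem \ref{teomain}).

\item In each dimension $d=4k+1\ge 21$ there is a space-filling zonotope of belt diameter at least $4$ (Theorem \ref{teoexample}). Thus the bound for $\Pi$-zonotopes does not hold in general.

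\item One can pass between any two facets of a space-filling zonotope by crossing at most $6$ faces of codimension two (Corollary \ref{corfacet}). If the zonotope is not a product, then any two facets are also joined by a chain of at most $10$ belts with six facets each (Corollary \ref{corred}).
\end{itemize}

The largest belt diameter of a space-filling zonotope is therefore $4$ or $5$. We do not determine which.

\smallskip

The geometry of the tiling enters only through the regularity of the associated matroid. Once this translation is made, we reduce to a matroid that is the disjoint union of two spanning circuits. If such a matroid has a separation of order at most three, we construct a short path directly, by choosing one circuit on each side. This step involves no induction on the pieces of the separation, and that is why no dependence on the dimension appears. By Seymour's theorem \cite{seymour}, the only substantial case left is a graph on $n$ vertices formed by two Hamiltonian cycles. There we find a circuit of length at most about $\sqrt n$ close to one of the cycles. It is short enough that some circuit close to the other cycle meets it in at most one vertex.

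\smallskip

The paper is organized as follows. Section \ref{secreview} recalls the dictionary between zonotopes and matroids, and states the two theorems that we quote. Section \ref{secreduce} contains the reduction to spanning circuits and a logarithmic bound. These steps are essentially due to Garber, and we include proofs in the form we need. The new arguments are in Section \ref{secsep}, on separations, and Section \ref{secgraphs}, on graphs. They are combined in Section \ref{secmain}, and the examples are given in Section \ref{secexamples}.

\subsection*{Notation}
Zonotopes are full-dimensional in $\RR^d$, with $d\ge 2$. For matroids we follow \cite{oxley}. We write $E$ for the ground set, $r$ for the rank function, $\cl$ for the closure, and $\nu(S)=|S|-r(S)$ for the nullity of $S\subseteq E$. The symmetric difference of sets is denoted by $+$.

\section{Review of zonotopes and regular matroids}\label{secreview}

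The material in this section is standard; see \cite[\S 2.2]{blswz} and \cite{oxley}.

\subsection{Facets, belts and circuits}\label{secdict}
Let $(v_e)_{e\in E}$ be a finite family of non-zero vectors spanning $\RR^d$, and let
$$
P=\sum_{e\in E}[-v_e,v_e].
$$
The \emph{support} of a linear form $\ell$ on $\RR^d$ is the set $\{e\in E:\ell(v_e)\ne 0\}$. The minimal non-empty supports are the circuits of a matroid $M_P$, the dual of the matroid represented by the $v_e$. In $M_P$, the nullity $\nu(S)$ is the dimension of the space of linear forms with support in $S$. In particular $\nu(E)=d$.

The directions of the faces of $P$ are exactly the subspaces spanned by subfamilies of the $v_e$. Hence pairs of opposite facets correspond to circuits, the facets associated to $C$ being parallel to the hyperplane spanned by $\{v_e:e\notin C\}$. The facets associated to distinct circuits $A$ and $B$ lie in a common belt if and only if the $v_e$ with $e\notin A\cup B$ span a subspace of codimension two, that is, if and only if
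\begin{equation}\label{eqnadj}
\nu(A\cup B)=2.
\end{equation}
The belt then consists of the facets associated to all circuits contained in $A\cup B$.

In any matroid $M$, we call two distinct circuits \emph{adjacent} if they satisfy \eqref{eqnadj}, and we write $\dist_M$, or just $\dist$, for the distance in the resulting graph. For $M=M_P$ this graph is the Venkov graph of $P$. Note that distinct circuits always satisfy $\nu(A\cup B)\ge 2$.

\subsection{Regular matroids}
A matroid is \emph{binary} if it is representable over $\FF_2$, and \emph{regular} if it is representable over every field. Both classes are closed under minors and duality. In a binary matroid, a \emph{cycle} is a disjoint union of circuits. The cycles contained in a set $S$ form an $\FF_2$-vector space of dimension $\nu(S)$ under symmetric difference, and the circuits are the minimal non-empty cycles.

\begin{fact}[McMullen \cite{mcm75}; see also {\cite[\S 2.2]{blswz}}]\label{fcttile}
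The zonotope $P$ tiles $\RR^d$ by translations if and only if $M_P$ is regular.
\end{fact}

A connected graph $\Gamma$ gives two regular matroids on its set of edges. The \emph{graphic} matroid has the circuits of $\Gamma$ as its circuits. Its rank is $|V(\Gamma)|-1$, and the nullity of a set of edges is its first Betti number. The \emph{cographic} matroid has the minimal non-empty edge cuts as its circuits. Its rank is $|E|-|V(\Gamma)|+1$.

For a partition $E=X\sqcup Y$, set
$$
\lambda(X,Y)=r(X)+r(Y)-r(E).
$$
In a representation of the matroid, this is the dimension of the intersection of the spans of $X$ and $Y$. The partition is a \emph{$k$-separation} if $|X|,|Y|\ge k$ and $\lambda(X,Y)<k$. We need the following part of the decomposition theorem.

\begin{fact}[Seymour \cite{seymour}; see also {\cite[Ch.~13]{oxley}}]\label{fctseymour}
A regular matroid with no $k$-separation for $k=1,2,3$ is graphic, cographic, or isomorphic to the ten-element matroid $R_{10}$.
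\end{fact}

\section{Reduction to pairs of spanning circuits}\label{secreduce}

The two lemmas of this section are matroid versions of the reduction and the halving argument of \cite{garber1}.

\subsection{Reduced pairs}
A \emph{reduced pair of order $n$} is a binary matroid $M$ of rank $n-1$, together with a partition $E=C_1\sqcup C_2$ into two circuits with $n$ elements each. Both circuits then span $M$, so every circuit $A$ satisfies
\begin{equation}\label{eqnnull}
\nu(A\cup C_i)=1+|A\setminus C_i|,\qquad i=1,2.
\end{equation}

\begin{lem}\label{lemreduce}
Let $A$ and $B$ be distinct circuits of a binary matroid $M$, and let $n=\nu(A\cup B)-1$. There is a reduced pair $(M',C_1,C_2)$ of order $n$, with $M'$ a minor of $M$, such that
$$
\dist_M(A,B)\le \dist_{M'}(C_1,C_2).
$$
\end{lem}

\begin{proof}
Adjacent circuits of a restriction of $M$ are adjacent circuits of $M$, so we may assume $E=A\cup B$.

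Let $e\in E$ be an element that is not a loop. For $S\subseteq E\setminus e$ we have $\nu_{M/e}(S)=\nu_M(S\cup e)$. Thus if $C'$ is a circuit of $M/e$, then $C'\cup e$ contains exactly one circuit $C$ of $M$, which we call the lift of $C'$. Since $C\setminus e$ is dependent in $M/e$, we have $C\setminus e=C'$. The lifts of two adjacent circuits are therefore distinct and lie in a set of nullity two, so they are adjacent. Consequently, if $A\setminus e$ and $B\setminus e$ are circuits of $M/e$, then they are distinct, and
$$
\dist_M(A,B)\le\dist_{M/e}(A\setminus e,B\setminus e).
$$
The nullity of the ground set is unchanged by this contraction.

For a circuit $C$ of $M$, the set $C\setminus e$ is a circuit of $M/e$ whenever $e\in C$ or $e\notin\cl(C)$. We may thus contract any element of $A\cap B$, of $A\setminus\cl(B)$, or of $B\setminus\cl(A)$; none of these is a loop. Repeating this as long as possible, we arrive at two disjoint spanning circuits. They have the same size $m$, the rank is $m-1$, and the nullity of the ground set is $m+1$. Hence $m=n$.
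\end{proof}

\subsection{The logarithmic bound}

\begin{lem}\label{lemlog}
Let $A$ and $B$ be distinct circuits of a binary matroid, and let $n=\nu(A\cup B)-1$. Then
$$
\dist(A,B)\le 1+\lfloor\log_2 n\rfloor.
$$
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being the definition of adjacency. For $n\ge 2$, it suffices by Lemma \ref{lemreduce} to consider a reduced pair $(M,C_1,C_2)$ of order $n$.

Choose $f\in C_2$. The set $C_1\cup f$ has nullity two, so it contains exactly three non-empty cycles. One is $C_1$, and the other two have the form $S\cup f$ and $S'\cup f$, with $C_1=S\sqcup S'$. Neither $S$ nor $S'$ is empty, because $f$ is not a loop. Thus no one of the three cycles contains another, and all are circuits. We may assume $|S|\le n/2$. The circuit $S\cup f$ is adjacent to $C_1$. By \eqref{eqnnull} and induction, its distance from $C_2$ is at most $1+\lfloor\log_2|S|\rfloor\le\lfloor\log_2 n\rfloor$.
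\end{proof}

Combining the lemma with \eqref{eqnnull}, we see that for a circuit $A$ in a reduced pair,
\begin{equation}\label{eqnnear}
|A\setminus C_i|\le 2\quad\Longrightarrow\quad \dist(A,C_i)\le |A\setminus C_i|.
\end{equation}

\section{Separations of small order}\label{secsep}

Throughout this section $(M,C_1,C_2)$ is a reduced pair of order $n\ge 4$. We do not assume that $M$ is regular.

\begin{pro}\label{prosep}
Suppose that $E=X\sqcup Y$, where $X$ and $Y$ are both dependent and $\lambda(X,Y)\le 2$. Then $\dist(C_1,C_2)\le 5$.
\end{pro}

\begin{proof}
If $X\cap C_2$ were empty, the dependent set $X$ would equal $C_1$, giving $\lambda(X,Y)=n-1\ge 3$. By symmetry, all four sets $X\cap C_i$ and $Y\cap C_i$ are non-empty. They are then proper subsets of circuits, and hence independent. Define non-negative integers
$$
a_i=r(X)-|X\cap C_i|,\qquad b_i=r(Y)-|Y\cap C_i|.
$$
For $i=1,2$ we have
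$$
a_i+b_i=r(X)+r(Y)-n=\lambda(X,Y)-1\le 1.
$$
Thus $(a_1+b_2)+(b_1+a_2)\le 2$. After exchanging $X$ and $Y$ if necessary, we may assume that $a_1+b_2\le 1$.

Extend $X\cap C_1$ to a basis of $X$ by adding $a_1$ elements. As $X$ is dependent, it has an element outside this basis. Adding that element as well, we find a circuit $A\subseteq X$ with $|A\setminus C_1|\le a_1+1$. In the same way we find a circuit $B\subseteq Y$ with $|B\setminus C_2|\le b_2+1$. By \eqref{eqnnear},
$$
\dist(C_1,A)+\dist(B,C_2)\le a_1+b_2+2\le 3.
$$

The circuits $A$ and $B$ are disjoint, and the intersection of their spans lies in the intersection of the spans of $X$ and $Y$. Therefore
$$
\nu(A\cup B)=2+r(A)+r(B)-r(A\cup B)\le 2+\lambda(X,Y)\le 4.
$$
Lemma \ref{lemlog} gives $\dist(A,B)\le 2$, and the proposition follows.
\end{proof}

\begin{cor}\label{corsep}
We have $\dist(C_1,C_2)\le 5$ in each of the following cases:
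\begin{enumerate}
\item $M$ has a circuit with at most three elements.
\item $M$ has a $k$-separation for some $k\le 3$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $X$ be such a circuit and $Y$ its complement. Then $\lambda(X,Y)\le r(X)\le 2$. Moreover $Y$ is dependent, since $|Y|\ge 2n-3>r(E)$. Thus Proposition \ref{prosep} applies.

(2) Let $E=X\sqcup Y$ be a $k$-separation. It is enough to show that both sides are dependent. Suppose that $X$ is independent, so that
$$
\lambda(X,Y)=|X|+r(Y)-(n-1).
$$
If $X$ is disjoint from $C_1$ or from $C_2$, then $Y$ spans $M$, and $\lambda(X,Y)=|X|\ge k$, a contradiction. Otherwise $|X|\ge 2$. Choose $i$ with $|X\cap C_i|\le |X|/2$. The set $Y\cap C_i$ is independent, so $r(Y)\ge n-|X|/2$, and
$$
\lambda(X,Y)\ge |X|/2+1.
$$
The right hand side is at least $2$, and exceeds $2$ if $k=3$. This again contradicts $\lambda(X,Y)\le k-1$.
\end{proof}

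\section{Reduced pairs arising from graphs}\label{secgraphs}

We now treat the two infinite families in Fact \ref{fctseymour}.

\subsection{The cographic case}

\begin{lem}\label{lemcographic}
Let $(M,C_1,C_2)$ be a reduced pair of order $n\ge 4$, with $M$ cographic. Then $\dist(C_1,C_2)\le 5$.
\end{lem}

\begin{proof}
Let $M$ be the cographic matroid of a connected graph $\Gamma$. Since $\Gamma$ has $2n$ edges and $M$ has rank $n-1$, there are $n+2$ vertices. Some vertex therefore has degree at most three. The edges joining it to the other vertices contain a circuit of $M$, and we conclude by Corollary \ref{corsep}(1).
\end{proof}

\begin{rem}
This is the case that corresponds to $\Pi$-zonotopes, for which Garber \cite{garber2} proves the better bound $3$. The weaker statement above is all that we need.
\end{rem}

\subsection{The graphic case}
If $M$ is the graphic matroid of a connected graph $\Gamma$, a reduced pair of order $n$ is the same as a decomposition of $\Gamma$ into two edge-disjoint Hamiltonian cycles on $n$ vertices. Such a graph need not have circuits of bounded length, so a different argument is required.

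\begin{pro}\label{prographic}
Let $(M,C_1,C_2)$ be a reduced pair of order $n\ge 25$, with $M$ graphic. Then there are circuits $A$ and $B$ with at most one common vertex, such that
$$
|A\setminus C_1|\le 2\quad\text{and}\quad |B\setminus C_2|\le 2.
$$
In particular $\dist(C_1,C_2)\le 5$.
\end{pro}

\begin{proof}
Put $s=\lfloor\sqrt n\rfloor\ge 5$, and label the vertices by $\ZZ/n\ZZ$ in their order along $C_2$.

We first construct $B$. Give the torus $(\RR/n\ZZ)^2$ the metric induced by the norm $|x|+|y|$. Each edge $\{i,j\}$ of $C_1$ determines the two points $(i,j)$ and $(j,i)$, and in this way we obtain $2n$ distinct points. Let $\delta$ be the least distance between two of them; it is a positive integer, at most $n$. The open balls of radius $\delta/2$ about the points are embedded and pairwise disjoint, and each has area $\delta^2/2$. Hence $n\delta^2\le n^2$, so $\delta\le s$.

Let $(i,j)$ and $(i',j')$ be two of the points at distance $\delta$, coming from edges $e$ and $e'$ of $C_1$. There are arcs $L$ and $L'$ of $C_2$, from $i$ to $i'$ and from $j$ to $j'$ respectively, with $\delta$ edges in total. One of the arcs may be a single vertex; exchanging the coordinates if necessary, we assume that $L$ is not. If $e\ne e'$, then $\{e,e'\}+L+L'$ is a non-empty cycle. If $e=e'$, then $i'=j$, and $\{e\}+L$ is a non-empty cycle. In either case there is a circuit
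$$
B\subseteq\{e,e'\}\cup L\cup L'.
$$
It has at most two edges outside $C_2$, and all of its vertices lie on $L\cup L'$.

We now construct $A$. Let
$$
W=\bigl(V(L)\setminus\{i\}\bigr)\cup V(L').
$$
Then $B$ has at most one vertex outside $W$. The set $W$ is the union of two intervals of $\ZZ/n\ZZ$ whose sizes add up to $\delta+1\le s+1$. Thus at most $s+3$ edges of $C_2$ meet $W$. Deleting $W$ from $C_1$ leaves at most $s+1$ paths, some of which may be single vertices, and at least $n-s-3$ edges of $C_2$ have both ends on these paths. Since $s\ge 5$,
$$
n-s-3\ \ge\ s^2-s-3\ >\ \binom{s+1}{2}.
$$
Therefore either one of these edges has both ends on the same path, or two of them join the same two paths. In both cases we obtain a circuit $A$ that avoids $W$ and has at most two edges outside $C_1$.

The circuits $A$ and $B$ have at most one vertex in common. Hence they are distinct and their union has first Betti number two, so they are adjacent. By \eqref{eqnnear}, we get $\dist(C_1,C_2)\le 2+1+2$.
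\end{proof}

\section{Bounds for the diameter}\label{secmain}

\subsection{The Venkov graph}

\begin{teo}\label{teomain}
Any two circuits of a regular matroid are at distance at most $5$. Consequently, every space-filling zonotope has belt diameter at most $5$.
\end{teo}

\begin{proof}
Minors of regular matroids are regular, so by Lemma \ref{lemreduce} it suffices to consider a reduced pair $(M,C_1,C_2)$ of order $n$ with $M$ regular. If $n\le 31$, then Lemma \ref{lemlog} gives $\dist(C_1,C_2)\le 5$.

Assume $n\ge 32$. If $M$ has a $k$-separation with $k\le 3$, we apply Corollary \ref{corsep}(2). Otherwise, since $M$ has more than ten elements, Fact \ref{fctseymour} shows that $M$ is cographic or graphic. These cases are covered by Lemma \ref{lemcographic} and Proposition \ref{prographic}.

The statement on zonotopes follows from Fact \ref{fcttile} and \S\ref{secdict}.
\end{proof}

\begin{rem}
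There is no such bound for arbitrary zonotopes. For $2d-2$ vectors in general position in $\RR^d$, the pairs of opposite facets correspond to the sets of $d-1$ vectors, and adjacent sets differ by the exchange of one vector. The belt diameter is then $d-1$.
\end{rem}

\subsection{The facet graph}
The \emph{facet graph} of $P$ has the facets as its vertices, two being joined when they meet in a face of codimension two. It is the edge graph of the polar polytope, and also the cocircuit graph of the oriented matroid of the vectors $v_e$. We refer to \cite{adkz} for the general problem of bounding the diameter of cocircuit graphs. The passage from belts to facets below is the one used in \cite{garber2} for $\Pi$-zonotopes.

\begin{cor}\label{corfacet}
The facet graph of a space-filling zonotope has diameter at most $6$. Equivalently, the cocircuit graph of a regular oriented matroid of rank at least two has diameter at most $6$.
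\end{cor}

\begin{proof}
Each belt is a closed path of length four or six in the facet graph, on which opposite facets occupy opposite positions. Thus $F$ and $-F$ are at distance at most three. Moreover, if $\pm F'$ is another pair in a belt containing $F$, then $F$ is at distance one from at least one of $\pm F'$, and at distance at most two from both.

Now let $F$ and $F'\ne\pm F$ be arbitrary facets. By Theorem \ref{teomain}, the pairs $\pm F$ and $\pm F'$ are joined by a path with $k\le 5$ edges in the Venkov graph. Starting at $F$, we follow each of the first $k-1$ edges with one step in the facet graph. We then reach $F'$ in at most two further steps.
\end{proof}

\subsection{Belts with six facets}
Let $A$ and $B$ be adjacent circuits of a binary matroid. The non-empty cycles in $A\cup B$ are $A$, $B$ and $A+B$, and the last is a circuit exactly when $A\cap B\ne\emptyset$. So for a space-filling zonotope, the corresponding belt has six facets if $A$ and $B$ meet, and four otherwise. The edges of the first kind form the \emph{red Venkov graph}. Ordine \cite{ordine} showed that this graph is connected for every parallelohedron that is not a direct product. For zonotopes we can bound its diameter. We use the following lemma, which goes back to Tutte \cite{tutte}; we give a proof for binary matroids.

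\begin{lem}\label{lemred}
Let $A$ and $B$ be disjoint adjacent circuits of a connected binary matroid. There is a circuit that meets both of them and is adjacent to both of them.
\end{lem}

\begin{proof}
By connectedness, some circuit meets both $A$ and $B$. Choose such a circuit $Z$ with $D=Z\setminus(A\cup B)$ as small as possible. The cycles in $A\cup B$ are spanned by $A$ and $B$, so $D\ne\emptyset$. Next choose a cycle $Z'\subseteq A\cup B\cup D$ for which $D'=Z'\cap D$ is non-empty and minimal. Then the cycles in $A\cup B\cup D'$ are spanned by $A$, $B$ and $Z'$.

We claim that $Z'\cap B$ is neither empty nor all of $B$. If not, then after adding $B$ to $Z'$ if necessary, we may assume $Z'\cap B=\emptyset$. The cycle $Z+Z'$ then contains a circuit $Z''$ meeting $B$. Since $Z''\setminus(A\cup B)\subseteq D\setminus D'$, the choice of $Z$ forces $Z''\cap A=\emptyset$. But then $Z''\subseteq (Z\cap B)\cup D$ is a proper subset of the circuit $Z$, which is impossible. This proves the claim, and the same holds with $A$ in place of $B$.

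It follows that the only non-empty cycles in $Z'\cup A$ are $A$, $Z'$ and $Z'+A$, and that of these only $Z'$ is contained in $Z'$. Thus $Z'$ is a circuit adjacent to $A$. By symmetry it is adjacent to $B$.
\end{proof}

\begin{cor}\label{corred}
Let $P$ be a space-filling zonotope that is not a direct product of polytopes of lower dimension. Then its red Venkov graph has diameter at most $10$.
\end{cor}

\begin{proof}
If $M_P$ were disconnected, the vectors $v_e$ would split into two families spanning complementary non-zero subspaces, and $P$ would be a product. So $M_P$ is connected. By Lemma \ref{lemred}, every edge of the Venkov graph can be replaced by at most two red edges, and we apply Theorem \ref{teomain}.
\end{proof}

\section{Examples of belt diameter at least four}\label{secexamples}

For a connected graph $\Gamma$ without bridges, let $P(\Gamma)\subseteq H^1(\Gamma,\RR)$ be the zonotope generated by the classes of the cochains dual to the edges. The linear forms on $H^1(\Gamma,\RR)$ are the real $1$-cycles of $\Gamma$. Hence $M_{P(\Gamma)}$ is the graphic matroid of $\Gamma$, and $P(\Gamma)$ is space-filling by Fact \ref{fcttile}.

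For $k\ge 5$, let $\Gamma_k$ be the graph with vertex set $\ZZ/4k\ZZ$ and edge set $C_1\sqcup C_2$, where
$$
C_1=\bigl\{\{i,i+1\}\bigr\}_{i\in\ZZ/4k\ZZ},\qquad C_2=\bigl\{\{i,i+2k+1\}\bigr\}_{i\in\ZZ/4k\ZZ}.
$$
Since $(2k+1)^2\equiv 1\pmod{4k}$, multiplication by $2k+1$ is an involution of $\Gamma_k$ exchanging $C_1$ and $C_2$. Both are therefore Hamiltonian cycles, and they form a reduced pair of order $4k$.

\begin{teo}\label{teoexample}
For $k\ge 5$, the space-filling zonotope $P(\Gamma_k)$ has dimension $4k+1$ and belt diameter at least $4$. More precisely, $\dist(C_1,C_2)=4$.
\end{teo}

\begin{proof}
The dimension is $\nu(E)=8k-4k+1$. In particular, $C_1$ and $C_2$ are not adjacent. Let $A$ be a circuit adjacent to $C_1$, and $B$ a circuit adjacent to $C_2$. For the lower bound we must show that $A$ and $B$ are neither equal nor adjacent.

By \eqref{eqnnull}, the circuit $A$ consists of one edge of $C_2$ and an arc of $C_1$ joining its ends. This arc has $2k-1$ or $2k+1$ edges, so the vertex set of $A$ contains an interval $I$ of $2k$ consecutive residues. Applying the involution, we see that $B$ has exactly one edge in $C_1$, and that its vertex set contains $J=(2k+1)J_0$ for some interval $J_0$ of $2k$ consecutive residues. In particular $A$ and $B$ have at most two edges in common, so they are distinct.

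Multiplication by $2k+1$ fixes the even residues and translates the odd ones by $2k$. Thus $J$ consists of the even residues in $J_0$ and the odd residues outside $J_0$. Every pair $\{i,i+1\}$ therefore meets $J$, except possibly the two pairs with exactly one element in $J_0$. These two pairs are translates of each other by $2k$, so at most one is contained in $I$. Partitioning $I$ into $k$ consecutive pairs, we find
$$
|I\cap J|\ge k-1\ge 4.
$$
The graph $A\cup B$ is connected, and each of $A$ and $B$ has as many edges as vertices. Hence
$$
\nu(A\cup B)=1+|V(A)\cap V(B)|-|A\cap B|\ \ge\ 1+4-2=3,
$$
and $A$ and $B$ are not adjacent. This shows $\dist(C_1,C_2)\ge 4$.

Finally, the circuit with vertices $0,1,2k+2,2k+1$ has two edges in each $C_i$. By \eqref{eqnnear} it is at distance at most two from each of them.
\end{proof}

Our results leave the following open.

\begin{ques}
Is there a space-filling zonotope of belt diameter $5$? Is the belt diameter of arbitrary parallelohedra bounded independently of the dimension?
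\end{ques}

\end{document}
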